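\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[ruled,linesnumbered]{algorithm2e}

\newcommand{\NL}{\mathsf{NL}}
\newcommand{\UL}{\mathsf{UL}}
\newcommand{\BPL}{\mathsf{BPL}}
\newcommand{\PostBPL}{\mathsf{PostBPL}}
\newcommand{\LogCFL}{\mathsf{LogCFL}}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\shL}{\#\mathsf{L}}
\newcommand{\shSAC}{\#\mathsf{SAC}^1}
\newcommand{\USPACE}{\mathsf{USPACE}}
\newcommand{\TIUSP}{\mathsf{TIME\mbox{-}USPACE}}
\newcommand{\pUSP}{\mathsf{poly\mbox{-}USPACE}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\Pow}{\mathrm{Pow}}
\newcommand{\rnd}{\mathrm{round}}
\newcommand{\fl}[1]{\left\lfloor #1 \right\rfloor_{B}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

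\title{Trading Determinism for Time in\\ Space Bounded Approximate Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kallampally and Tewari proved in 2016 that directed reachability has an unambiguous algorithm running simultaneously in polynomial time and $\calo(\log^2 n)$ space. Hoza has recently lowered the space to $\calo(\log n)$. These algorithms determine whether the number of paths between two vertices is zero.

We show that unambiguous polynomial time and $\calo(\log^2 n)$ space suffice to determine the number of paths in a directed acyclic graph up to a factor $1 \pm 1/\mathrm{poly}(n)$. The same holds for every function in $\shSAC$. The algorithm uses no randomness, no advice and no hardness assumption. It extends the theorem of Kallampally and Tewari from $\NL$ to $\PostBPL$, that is, to probabilistic logspace with postselection. We also show that if the time bound is dropped, then paths can be counted approximately in unambiguous space $\calo(\log^2 n/\log\log n)$.
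\end{abstract}

\section{Introduction}

Two basic questions about vertices $s$ and $t$ of a directed acyclic graph are whether there is a path from $s$ to $t$, and how many such paths there are. The first characterizes nondeterministic logspace ($\NL$), and the second characterizes the counting class $\shL$. Both can be answered in deterministic $\calo(\log^2 n)$ space and quasipolynomial time \cite{Sav70,BCP83}. Both can also be answered in polynomial time, but then the known deterministic algorithms need almost linear space, even for the first question \cite{BBRS98}.

For reachability the conflict between time and space disappears if we allow \emph{unambiguous} nondeterminism, in which at most one computation path accepts. Reinhardt and Allender proved that $\NL$ and unambiguous logspace ($\UL$) coincide in the presence of advice \cite{RA00}. Kallampally and Tewari gave an unambiguous algorithm without advice that takes polynomial time and $\calo(\log^2 n)$ space \cite{KT16}. Van Melkebeek and Prakriya reduced the space to $\calo(\log^{3/2} n)$ \cite{vMP19}, and Hoza has now proved that $\NL=\UL$ \cite{Hoz26}. Pavan and Vinodchandran extended his method to $\LogCFL$ \cite{PV26}.

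Less is known about counting. The probability that a random walk of polynomial length ends at $t$ can be estimated with small \emph{additive} error in polynomial time and $\calo(\log^2 n)$ space \cite{Nis94}, and a recent preprint achieves logarithmic space \cite{Ope26}. Such an estimate gives no information about an exponentially small probability. An estimate with small \emph{relative} error does, and in particular it decides reachability. Cheng, Huang and Wu showed that such estimates can be computed in logspace uniform $\AC^1$, for $\shL$ and for the larger class $\shSAC$ \cite{CHW26}. However, $\AC^1$ is not known to have nondeterministic algorithms with polynomial time and polylogarithmic space, or with $o(\log^2 n)$ space. To our knowledge no uniform algorithm of either kind was known for approximately counting paths.

\subsection{Main Result}

We say that $\widehat a$ is an \emph{$\epsilon$-approximation} of $a \ge 0$ if $(1-\epsilon)a \le \widehat a \le (1+\epsilon)a$. We show that the resources used in \cite{KT16} to decide reachability are enough for approximate counting.

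\begin{theorem}
\label{thm:main}
Let $f \in \shSAC$ and let $c$ be a constant. On inputs of length $n$, an $n^{-c}$-approximation of $f$ can be computed unambiguously in polynomial time and $\calo(\log^2 n)$ space simultaneously. In particular,
\[ \PostBPL \subseteq \pUSP(\log^2 n). \]
\end{theorem}

Here $\PostBPL$ is bounded error probabilistic logspace with postselection \cite{LNY21}. It contains both $\NL$ and $\BPL$. Hence Theorem \ref{thm:main} contains the main theorem of \cite{KT16}, which is $\NL \subseteq \pUSP(\log^2 n)$. The improvement lies in the problems that are solved. For reachability alone, Hoza's space bound is better.

In view of $\NL=\UL$, the statement one would like best is that $\shL$ can be approximated in unambiguous logarithmic space, which would give $\PostBPL=\UL$. We do not prove this. We do show that the space can be made smaller than $\log^2 n$.

\begin{theorem}
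\label{thm:space}
Let $f \in \shL$ and let $c$ be a constant. On inputs of length $n$, an $n^{-c}$-approximation of $f$ can be computed unambiguously in $\calo(\log^2 n/\log\log n)$ space. In particular,
\[ \PostBPL \subseteq \USPACE(\log^2 n/\log\log n). \]
\end{theorem}

The algorithm of Theorem \ref{thm:space} takes quasipolynomial time. We leave open whether a single algorithm can have polynomial time and $o(\log^2 n)$ space.

\subsection{Short Certificates for Sums}

A sum of nonnegative terms is shown to be positive by exhibiting one positive term. This is why reachability has short certificates. A good lower bound on the sum may need all of its terms. If $\log n$ levels of $n$-term sums are expanded in this way, the certificate has quasipolynomial size.

We therefore replace each sum by a random estimate that can be certified by a few of the terms. Estimates of this kind go back to approximate counting by hashing \cite{Sto83} and to Cohen's estimators based on order statistics \cite{Coh97}. We need the expectation to be correct up to a polynomially small error, and we can afford only $\calo(\log n)$ random bits per level. The usual analysis of order statistics assumes independent random variables, and the best replacement that we know of costs $\calo(\log n\log\log n)$ bits at this accuracy \cite{GY20}.

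Our estimator comes from hashing with linear probing. If $X \le m$ keys are inserted in a cyclic table with $m$ cells, then exactly $X$ cells become occupied, whatever the hash function is. After a random rotation, a fixed cell is occupied with probability exactly $X/m$. This is a form of the cycle lemma of Dvoretzky and Motzkin \cite{DM47}. An occupied cell is certified by an interval of $T$ cells that receives at least $T$ keys. Independence of the hash values is needed only to keep $T$ small on average, and bounded independence is enough for that, as in the analysis of linear probing in \cite{PPR09}.

\subsection{Overview of the Proof}

For Theorem \ref{thm:main} we represent the value of each gate of a circuit as a sum of polynomially many parts. Each part is the largest value of a certificate of polynomial size. The value of a gate on the next level is then a longer sum, and the estimator shortens it to the original length. The average size of a certificate, weighted by its value, grows by only a constant factor in this step. It is therefore still polynomial after $\calo(\log n)$ levels.

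Each level needs one seed of $\calo(\log n)$ bits. As in \cite{Nis94,KT16}, we fix the seeds one at a time by testing all candidates. The test compares two consecutive levels and does not need the true values of the gates. It reduces to questions in $\LogCFL$, which we answer unambiguously by double inductive counting \cite{RA00}.

For Theorem \ref{thm:space} we approximate the $k$-th power of a nonnegative matrix, for $k$ about $\log^{1/3} n$, in $\calo(\log n)$ space with the help of a short random string. Heaviest paths under randomly perturbed weights give a rough estimate, in the spirit of \cite{BS07,HJ12}, and importance sampling makes it accurate. We iterate this $\calo(\log n/\log\log n)$ times, reusing the random string by the rounding method of Saks and Zhou \cite{SZ99}.

Section \ref{sec:prelim} contains definitions and the known results that we use. Theorem \ref{thm:main} is proved in Section \ref{sec:time} and Theorem \ref{thm:space} in Section \ref{sec:space}.

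\section{Preliminaries}
\label{sec:prelim}

We write $[n]$ for $\{1,\ldots,n\}$, and logarithms are to base $2$. A nondeterministic algorithm computes a function \emph{unambiguously} if on every input exactly one computation path outputs the value and all other paths reject. Time and space bounds apply to all paths. Such an algorithm can be called as a subroutine without destroying unambiguity. Following \cite{KT16}, $\USPACE(s)$ consists of the languages accepted in $\calo(s)$ space by a machine with at most one accepting path. We write $\TIUSP(t,s)$ if the time is also $\calo(t)$, and $\pUSP(s)$ if it is polynomial.

A function is in $\shL$ if it counts the accepting paths of a nondeterministic polynomial time, logspace machine. It is in $\shSAC$ if it is computed from the input literals and the constants $0,1$ by logspace uniform arithmetic circuits of polynomial size and logarithmic depth, with unbounded fan-in additions and fan-in two multiplications. Repeated squaring of matrices shows that $\shL\subseteq\shSAC$.

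A \emph{postselecting} machine is a probabilistic machine that accepts, rejects or gives up, and that gives up with probability less than $1$. It decides a language with bounded error if, conditioned on not giving up, its answer is correct with probability at least $2/3$. The class $\PostBPL$ is defined by such machines with logarithmic space and polynomial time. It contains $\NL$: make the nondeterministic choices at random, accept if they lead to acceptance, and otherwise give up, except for rejecting with a sufficiently small exponential probability. If the machine always tosses $T$ coins, then its probabilities of accepting and of rejecting are $2^{-T}$ times functions in $\shL$. One of them is at least twice the other, so $(1/10)$-approximations decide the language. Thus the inclusions in Theorems \ref{thm:main} and \ref{thm:space} follow from the statements about functions.

A \emph{layered circuit of order $n$} has levels $V_0,\ldots,V_d$ of $n$ gates each, where $2^d\le n$. A gate $g\in V_0$ has a given value $a_g\in\{0,1\}$. A gate $g\in V_j$ with $j\ge1$ has a list $E(g)$ of $n$ pairs of gates of $V_{j-1}$, possibly with repetitions, and its value is
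\[ a_g=\sum_{(u,v)\in E(g)} a_u a_v . \]
A $\shSAC$ circuit together with its input can be converted in logspace to a layered circuit of any sufficiently large polynomial order. To do so, put a copy of every gate and of the constants on each level, with non-input gates set to $0$ on level $0$. Write a summand $u$ as the pair $(u,1)$, pass inputs and constants upwards in the same way, and pad with zeros. The same conversion applies to Boolean circuits, where a gate is true if and only if its value is positive.

We use the following two theorems. A weighted graph is \emph{min-unique} if there is at most one shortest path from any vertex to any other.

\begin{theorem}[\cite{Sud78,Ven91}]
\label{thm:pda}
Suppose a language is accepted in polynomial time by a nondeterministic machine with logarithmic work space and an additional stack. Then it has logspace uniform circuits of polynomial size and logarithmic depth over the input literals, with unbounded fan-in OR gates and fan-in two AND gates.
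\end{theorem}

\begin{theorem}[\cite{RA00}]
\label{thm:ra}
Given a directed graph with polynomially bounded positive integer edge weights, one can unambiguously and in logarithmic space test whether it is min-unique and, if it is, compute all distances.
\end{theorem}

Iterated sums, iterated products and comparisons of binary numbers can be computed in logarithmic space \cite{CDL01}. Let $B$ be a power of two. For $2^e\le z<2^{e+1}$, let $\fl{z}$ be $z$ rounded down to a multiple of $2^e/B$, and put $\fl{0}=0$. This map is nondecreasing, and $(1-1/B)z\le\fl{z}\le z$. We call its values \emph{floating point numbers}.

For $N$ a power of two, a seed of $\calo(r+\log N)$ bits specifies $N$ pairwise independent uniform strings of length $r$, each bit of which can be computed in $\calo(\log N+\log r)$ space. It suffices to concatenate the values of independent affine maps over the field with $N$ elements. By Chebyshev's inequality, the average over these strings of a function of variance $\sigma^2$ differs from its expectation by more than $\gamma$ with probability at most $\sigma^2/(N\gamma^2)$. We also use the fact that a sum $X$ of $12$-wise independent indicator variables with $\E X=\mu$ satisfies
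\begin{equation}
\label{eq:moment}
\E\,(X-\mu)^{12}=\calo\big((\mu+1)^6\big),
\end{equation}
see \cite{BR94}.

\section{Approximate Counting in Polynomial Time}
\label{sec:time}

In Section \ref{sec:cert} we define the certificates and give the algorithm. In Section \ref{sec:est} we analyze the estimator on which they are based. In Section \ref{sec:check} we show how to test a seed unambiguously.

\subsection{Construction of the certificates}
\label{sec:cert}

\begin{theorem}
\label{thm:circuit}
Given a layered circuit of order $n$ and a gate $g^*\in V_d$, a $(1/n)$-approximation of $a_{g^*}$ can be computed unambiguously in polynomial time and $\calo(\log^2 n)$ space.
\end{theorem}

Theorem \ref{thm:main} follows from Theorem \ref{thm:circuit} by the conversion in Section \ref{sec:prelim}.

\paragraph{The estimator.}
Let $M$ be a positive integer and let $m\ge4M^2$ be a power of two. We call the elements of $[M]$ \emph{items} and the elements of $[M]\times[m]$ \emph{tokens}. Let $h_0$ assign $13$-wise independent uniform values in $\{0,\ldots,m-1\}$ to the tokens, by truncating the values of a random polynomial of degree at most $12$ over a binary field. Let $\sigma$ be an independent uniform element of $\{0,\ldots,m-1\}$, and put
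\[ h=(h_0+\sigma)\bmod m . \]
We call $h(\tau)$ the \emph{position} of the token $\tau$. A set $W$ of tokens is \emph{$h$-packed} if $1\le|W|\le m$ and every token of $W$ has position less than $|W|$. In particular, any $m$ tokens form an $h$-packed set.

A \emph{sample} $\omega=(h_1,\ldots,h_{11})$ consists of eleven independent copies of $h$. It is specified by $\calo(\log m)$ uniform bits. A \emph{witness} for $\omega$ consists of three distinct indices $c\in[11]$ and an $h_c$-packed set for each of them.

Let $y,s\in\mathbb{R}^M$ be nonnegative vectors. The token $(i,q)$ has \emph{height} $my_i/q$ and \emph{cost} $s_i$. The height of a set of tokens, or of a witness, is the least height of a token in it. The cost of a set is the total cost of its tokens, and the cost of a witness is the sum of the costs of its three sets. Define
\begin{align*}
F_\omega(y)&=\tfrac{2}{11}\cdot(\text{the maximum height of a witness for }\omega),\\
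K_\omega(y,s)&=\text{the least cost of a witness of maximum height}.
\end{align*}

\begin{lemma}
\label{lem:est}
There is an absolute constant $C_0\ge1$ such that the following hold, where $a=\sum_i y_i$ and the expectations are over $\omega$.
\begin{enumerate}
\item[(a)] $(1-C_0M/m)\,a\le\E F_\omega(y)\le a$.
\item[(b)] $\E F_\omega(y)^2\le C_0a^2$.
\item[(c)] $\E\big[F_\omega(y)K_\omega(y,s)\big]\le C_0\sum_i y_is_i$.
\end{enumerate}
\end{lemma}

\paragraph{The certificates.}
Take $C_0$ to be an integer and put $C=4C_0+7$. Let $B$, $N$ and $m$ be the least powers of two such that
\[ B\ge8nC^d,\qquad N\ge4C_0nB^2,\qquad m\ge4M^2,\quad\text{where } M=nN^2. \]
All these numbers are polynomial in $n$. Put $\delta_j=C^j/B$. Then
\[ C_0M/m\le1/B\le\delta_j\le1/(8n)\qquad\text{for }0\le j\le d. \]
For each $j\in[d]$, a \emph{seed} $\rho_j$ of $\calo(\log n)$ bits specifies $N$ samples $\omega_j(1),\ldots,\omega_j(N)$, which are pairwise independent when $\rho_j$ is uniform. For a gate $g$ above level $0$ we identify the items with the triples $(e,x_1,x_2)$, where $e$ is an entry of the list $E(g)$ and $x_1,x_2\in[N]$.

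Let $g\in V_j$ and $x\in[N]$. A \emph{certificate} $D$ for $(g,x)$ has a value $\val(D)$ and a size, and is of one of three kinds.
\begin{enumerate}
\item The trivial certificate has value $0$ and size $1$.
\item If $j=0$, there is a certificate of value $a_g/N$ and size $1$.
\item If $j\ge1$, take a witness for $\omega_j(x)$. To each token $((e,x_1,x_2),q)$ in each of its three sets, where $e=(u,v)$, attach a certificate $D_1$ for $(u,x_1)$ and a certificate $D_2$ for $(v,x_2)$. The size is the sum of the sizes of all attached certificates. The value is the minimum, over all these tokens, of
\[ \fl{\frac{2}{11N}\cdot\frac{m\cdot\val(D_1)\val(D_2)}{q}} . \]
\end{enumerate}
The certificates on level $j$ depend only on the circuit and on $\rho_1,\ldots,\rho_j$. Taking maxima over the certificates $D$ for $(g,x)$ of size at most $B$, define
\[ U(g,x)=\max_D\val(D),\qquad L(g,x)=\max_D\val(D)\Big(1-\frac{\mathrm{size}(D)}{B}\Big). \]
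Put $U(g)=\sum_xU(g,x)$ and $L(g)=\sum_xL(g,x)$. The number $U(g)$ is our estimate of $a_g$. If $L(g)$ is close to $U(g)$, then most of this estimate comes from certificates much smaller than $B$.

Let $S(g)=a_g$ for $g\in V_0$, and let $S(g)=\sum_{(u,v)\in E(g)}U(u)U(v)$ for all other gates. We say that level $j$ is \emph{good} if
\begin{equation}
\label{eq:good}
(1-\delta_j)S(g)\le L(g)\le U(g)\le(1+\delta_j)S(g)\qquad\text{for all }g\in V_j.
\end{equation}
The middle inequality always holds. Level $0$ is good, because there $U(g)=a_g$ and $L(g)=(1-1/B)a_g$.

\begin{lemma}
\label{lem:seed}
Fix $\rho_1,\ldots,\rho_{j-1}$ such that level $j-1$ is good. Then at least half of the seeds $\rho_j$ make level $j$ good.
\end{lemma}

\begin{lemma}
\label{lem:check}
Given the circuit and $\rho_1,\ldots,\rho_j$, one can unambiguously decide whether level $j$ is good, and output $U(g)$ for any $g\in V_j$, in polynomial time and $\calo(\log^2n)$ space.
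\end{lemma}

\begin{algorithm}[ht]
\SetAlgoNoLine
\DontPrintSemicolon
\SetKwFor{For}{for}{do}{endfor}
\SetKwFor{While}{while}{do}{endwhile}
\KwIn{a layered circuit of order $n$ and a gate $g^*\in V_d$}
\KwOut{a $(1/n)$-approximation of $a_{g^*}$}
\Begin{
  \For{$j\leftarrow1$ \KwTo $d$}{
    $\rho_j:=$ the first seed\;
    \While{the test of Lemma \ref{lem:check} finds that level $j$ is not good}{
      $\rho_j:=$ the next seed\;
    }
  }
  \Return $U(g^*)$, computed by Lemma \ref{lem:check}\;
}
\caption{Approximates the value of a gate}
\label{algo:main}
\end{algorithm}

\begin{proof}[Proof of Theorem \ref{thm:circuit}]
We run Algorithm \ref{algo:main}. By Lemma \ref{lem:seed} every while loop finds a seed, and there are only polynomially many seeds to try. The stored seeds take $\calo(d\log n)=\calo(\log^2n)$ bits. Nondeterminism is used only inside Lemma \ref{lem:check}. Hence the algorithm is unambiguous and meets the time and space bounds.

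At the end all levels are good. We show by induction on $j$ that
\[ e^{-4\delta_j}a_g\le U(g)\le e^{4\delta_j}a_g\qquad\text{for }g\in V_j. \]
This is clear for $j=0$. For $j\ge1$, the induction hypothesis puts $S(g)$ within a factor $e^{8\delta_{j-1}}\le e^{2\delta_j}$ of $a_g$, and \eqref{eq:good} puts $U(g)$ within a factor $e^{2\delta_j}$ of $S(g)$. Finally $4\delta_d\le1/(2n)$, so the output is a $(1/n)$-approximation.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:seed}]
Write $\delta=\delta_{j-1}$. Fix $g\in V_j$ and put $S=S(g)$, which does not depend on $\rho_j$.

We first bound $U(g)$ from above. For an item $i=(e,x_1,x_2)$ with $e=(u,v)$, put $y_i=U(u,x_1)U(v,x_2)$. Then $\sum_iy_i=S$. In a certificate of size at most $B$, all attached certificates have size at most $B$. Therefore
\[ U(g,x)\le F_{\omega_j(x)}(y)/N . \]
If $S=0$, this already proves \eqref{eq:good} for $g$, so assume $S>0$. By Lemma \ref{lem:est}(a),(b) and Chebyshev's inequality, $U(g)\le(1+1/B)S$ except with probability $C_0B^2/N$.

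We next bound $L(g)$ from below. For each $u\in V_{j-1}$ and $x\in[N]$ choose a certificate attaining $L(u,x)$, and let $z(u,x)$ be its value and $s(u,x)$ its size. Since level $j-1$ is good, $L(u)\ge(1-2\delta)U(u)$. It follows that
\[ (1-2\delta)U(u)\le\sum_xz(u,x)\le U(u) \]
and
\[ \frac1B\sum_xz(u,x)s(u,x)=\sum_xz(u,x)-L(u)\le2\delta\,U(u). \]
For $i=(e,x_1,x_2)$ with $e=(u,v)$, put $y'_i=z(u,x_1)z(v,x_2)$ and $s_i=s(u,x_1)+s(v,x_2)$. Multiplying the bounds above and summing over $E(g)$ gives
\begin{equation}
\label{eq:items}
(1-4\delta)S\le\sum_iy'_i\le S,\qquad\sum_iy'_is_i\le4\delta BS .
\end{equation}

For $\omega=\omega_j(x)$, take a witness of maximum height with respect to $y'$ whose cost is $K_\omega(y',s)$, and attach the chosen certificates to its tokens. The result is a certificate for $(g,x)$ of value $\fl{F_\omega(y')/N}$ and size $K_\omega(y',s)$. Hence
\[ L(g,x)\ge(1-\delta)\frac{G_{\omega_j(x)}}{N},\qquad\text{where }\ G_\omega=F_\omega(y')\cdot\max\Big\{0,\,1-\frac{K_\omega(y',s)}{B}\Big\}. \]
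This also holds if the size exceeds $B$, since then $G_\omega=0$. By Lemma \ref{lem:est}(a),(c) and \eqref{eq:items},
\[ \E G_\omega\ge(1-\delta)(1-4\delta)S-4C_0\delta S\ge\big(1-(4C_0+5)\delta\big)S . \]
Moreover $0\le G_\omega\le F_\omega(y')$, so $\E G_\omega^2\le C_0S^2$. Thus the average of the $N$ numbers $G_{\omega_j(x)}$ is at least $\E G_\omega-S/B$, except with probability $C_0B^2/N$. When this bound holds,
\[ L(g)\ge\big(1-(4C_0+7)\delta\big)S=(1-\delta_j)S. \]

Summing over both bounds and all $n$ gates, the probability of failure is at most $2nC_0B^2/N\le1/2$.
\end{proof}

\subsection{Estimating a sum}
\label{sec:est}

We now prove Lemma \ref{lem:est}. It is trivial if $a=0$, so assume $a>0$. Let $Y_h$ be the maximum height of an $h$-packed set. For $t>0$, the number of tokens of height at least $t$ is
\[ X(t)=\sum_i\min\{m,\lfloor my_i/t\rfloor\}. \]
Note that $Y_h\ge t$ if and only if, for some $T\in[m]$, at least $T$ of these tokens have position less than $T$. The next lemma is the cycle lemma. It uses only the random shift $\sigma$.

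\begin{lemma}
\label{lem:cycle}
For every $t>0$, $\Pr[Y_h\ge t]=\min\{1,X(t)/m\}$.
\end{lemma}

\begin{proof}
Write $X=X(t)$. If $X\ge m$, we can always take $T=m$. Suppose $X<m$, and fix $h_0$. For $p\in\mathbb{Z}$, let $b_p$ be the number of tokens $\tau$ of height at least $t$ with $h_0(\tau)\equiv p\pmod m$. Define $f:\mathbb{Z}\to\mathbb{Z}$ by $f(0)=0$ and $f(p+1)=f(p)+b_p-1$. Then
\[ f(p+m)=f(p)-(m-X). \]
For the shift $\sigma\equiv-p$, we have $Y_h<t$ exactly when $f(p+T)<f(p)$ for all $T\in[m]$. By the displayed identity this is equivalent to $f(p+T)<f(p)$ for all $T\ge1$. Call such an integer $p$ \emph{free}.

The function $f$ goes from $+\infty$ to $-\infty$ and decreases by at most one in each step. So for each integer $z$ there is exactly one free $p$ with $f(p)=z$, namely the largest $p$ with $f(p)\ge z$. Under this bijection, adding $m$ to $p$ corresponds to subtracting $m-X$ from $z$. Hence exactly $m-X$ residues modulo $m$ are free, and $Y_h\ge t$ for exactly $X$ shifts.
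\end{proof}

Write $p(t)=\Pr[Y_h\ge t]$. Lemma \ref{lem:cycle} gives
\begin{equation}
\label{eq:tail}
\min\{1,a/t\}-M/m\le p(t)\le\min\{1,a/t\}.
\end{equation}
We also have $X(a/2)\ge m$. This is clear if some $y_i\ge a/2$, and otherwise $X(a/2)\ge2m-M$. Therefore $Y_h\ge a/2$ for every $h$.

\begin{proof}[Proof of Lemma \ref{lem:est}]
Let $Y^*$ be the third largest of $Y_{h_1},\ldots,Y_{h_{11}}$, so that $F_\omega(y)=\frac2{11}Y^*$. Let $\Psi(p)$ be the probability of at least three successes in eleven independent trials with success probability $p$. Then
\[ \Pr[Y^*\ge t]=\Psi(p(t)),\qquad\Psi'(p)=495\,p^2(1-p)^8,\qquad\Psi(p)\le165\,p^3 . \]

\medskip\noindent\emph{Part (a).}
Substituting $p=a/t$ and integrating by parts,
\[ \int_0^\infty\Psi(\min\{1,a/t\})\,dt=a\int_0^1\frac{\Psi'(p)}{p}\,dp=495\,a\int_0^1p(1-p)^8\,dp=\frac{11}{2}\,a . \]
By \eqref{eq:tail}, the difference $\Psi(\min\{1,a/t\})-\Psi(p(t))$ lies between $0$ and $495\,(M/m)\min\{1,a/t\}^2$. Its integral is thus nonnegative and $\calo(aM/m)$, which proves (a).

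\medskip\noindent\emph{Part (b).}
We have $\E(Y^*)^2\le a^2+\int_a^\infty2t\cdot165\,(a/t)^3\,dt=331a^2$.

\medskip\noindent\emph{Part (c).}
Put $Q=\sum_iy_is_i$. Call a token \emph{high} if its height is at least $a/2$. Item $i$ has at most $2my_i/a$ high tokens, so the high tokens have total cost at most $2mQ/a$.

Let $c\in[11]$ and let $T\le m$ be a power of two. Let $K_{c,T}$ be the total cost of the high tokens $\tau$ with $h_c(\tau)<2T$. It depends only on $h_c$, and
\begin{equation}
\label{eq:cost}
\E K_{c,T}\le4TQ/a .
\end{equation}
Let $I_{c,T}$ be the indicator of the event that some $h_c$-packed set $W$ with $T\le|W|<2T$ has height at least $Y^*$. Since $Y^*\ge a/2$, such a set costs at most $K_{c,T}$. Hence
\[ K_\omega(y,s)\le\sum_{c,T}I_{c,T}K_{c,T}. \]
As $T$ ranges over powers of two, (c) follows from the next claim.

\begin{claim}
$\E[Y^*I_{c,T}K_{c,T}]=\calo(Q/T)$.
\end{claim}

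\begin{proof}
Put $\eta=\frac12T^{-1/4}$ and $t_0=a/(1-\eta)\le2a$. Since $m\ge4M^2$, we have $M/m\le\frac12m^{-1/2}\le\eta$. We split the expectation into two parts.

Suppose first that $Y^*<t_0$. Then at least eight of the ten numbers $Y_{h_{c'}}$ with $c'\ne c$ are smaller than $t_0$. By \eqref{eq:tail}, each one is smaller than $t_0$ with probability at most $2\eta=T^{-1/4}$. So the event that at least eight are smaller has probability at most $45T^{-2}$, and it is independent of $h_c$. By \eqref{eq:cost}, this part contributes at most
\[ 2a\cdot45T^{-2}\cdot4TQ/a=\calo(Q/T). \]

Suppose now that $Y^*\ge t_0$ and $I_{c,T}=1$. Then the following event $\mathcal{E}$, which depends only on $h_c$, occurs: for some $T'\le m$ with $T\le T'<2T$, at least $T'$ tokens $\tau$ of height at least $t_0$ satisfy $h_c(\tau)<T'$.

Condition on the position of any one token. The other positions remain uniform and $12$-wise independent. For fixed $T'$, the number of other tokens with height at least $t_0$ and position less than $T'$ has expectation at most $X(t_0)T'/m\le(1-\eta)T'$. To reach $T'-1$ it must exceed its expectation by at least $\eta T-1$, which is at least $T^{3/4}/4$ for $T\ge8$. By \eqref{eq:moment} this has probability $\calo(T^6/T^9)$. Summing over $T'$, the conditional probability of $\mathcal{E}$ is $\calo(T^{-2})$. For $T<8$ this bound is trivial. Applying it to each high token in turn gives
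\[ \E[\mathbf{1}_{\mathcal{E}}K_{c,T}]=\calo(T^{-2})\cdot\E K_{c,T}=\calo\big(Q/(aT)\big). \]

Let $R$ be the second largest of the ten numbers $Y_{h_{c'}}$ with $c'\ne c$. Then $Y^*\le R$, the variable $R$ is independent of $h_c$, and
\[ \E R\le a+\int_a^\infty45\,(a/t)^2\,dt=46a. \]
So the second part contributes at most $\E R\cdot\E[\mathbf{1}_{\mathcal{E}}K_{c,T}]=\calo(Q/T)$.
\end{proof}

All implied constants are absolute, and Lemma \ref{lem:est} follows.
\end{proof}

\subsection{Checking a seed}
\label{sec:check}

We need an unambiguous test for whether a gate is positive. The following lemma is not new, as it follows from \cite{PV26} and \cite{NR95}. With $\calo(\log^2n)$ space available it has a short proof by the methods of \cite{RA00,KT16,vMP19}, which we include.

\begin{lemma}
\label{lem:positive}
Given a layered circuit of order $n$ and a gate $g$, one can unambiguously determine whether $a_g>0$ in polynomial time and $\calo(\log^2n)$ space.
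\end{lemma}

\begin{proof}
Number the entries of each list $0,\ldots,n-1$. A gate of value $1$ on level $0$ has a single \emph{proof tree}, of weight $0$, and a gate of value $0$ on level $0$ has none. A proof tree of a higher gate consists of the number $e$ of an entry $(u,v)$ of its list, together with proof trees of $u$ and $v$. If these have weights $w_1$ and $w_2$, its weight is $n(w_1+w_2)+e$.

A gate is positive exactly when it has a proof tree. Two minimum weight proof trees of a gate use the same $e$, because $e$ is the weight modulo $n$, and their subtrees have minimum weight. By induction they are equal.

On level $j$ the weights are less than $(2n)^j$, and the trees have $2^j\le n$ leaves. We can guess a tree depth first, storing $\calo(\log n)$ bits per level. Its weight is kept in one register, to which a node at depth $i$ using entry $e$ adds $n^ie$. This takes polynomial time and $\calo(\log^2n)$ space.

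Let $c_j$ be the number of positive gates in $V_j$, and let $\Sigma_j$ be the sum of their minimum weights. Suppose these two numbers are known. Go through $V_j$ in order, and for each gate either skip it or guess a proof tree, rejecting if the guess fails. At the end, reject unless exactly $c_j$ trees were found and their total weight is $\Sigma_j$. Exactly one computation path survives, namely the one that guesses the minimum weight tree of every positive gate. Along it we learn, for any prescribed gate of $V_j$, whether it is positive and what its minimum weight is.

Calling this routine twice for each entry of $E(g)$ gives the same information for a gate $g\in V_{j+1}$. So we can compute $(c_{j+1},\Sigma_{j+1})$ from $(c_j,\Sigma_j)$, and $(c_0,\Sigma_0)$ is read from the input. There are polynomially many calls, they are not nested, and only a constant number of weights are stored at a time.
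\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:check}]
Since $m\ge11N$, induction on $j$ shows that a nonzero value $z$ of a certificate on level $j$ satisfies $|\log z|\le(2^{j+1}-1)\log m$. So all values belong to an explicit set of polynomially many floating point numbers, each described by $\calo(\log n)$ bits. Consider the following question.
\begin{quote}
Given the circuit, the seeds, a pair $(g,x)$, a number $z$ from this set and an integer $s\le B$, is there a certificate for $(g,x)$ of value $z$ and size $s$?
\end{quote}
A nondeterministic machine with a stack can guess a certificate depth first and compute its value and size. At a certificate of the third kind it guesses three indices $c$ in increasing order. For each of them it guesses $T\in[m]$ and then $T$ tokens in increasing order, one at a time. For each token $\tau$ it checks that $h_c(\tau)<T$ and makes two recursive calls.

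During a call, the machine keeps on the stack the pair $(g,x)$, its counters, the current token, the result of the first call if there is one, and the minimum value and total size so far. These take $\calo(\log n)$ bits. It rejects as soon as it has met more than $B$ certificates of the first two kinds in total. Thus it makes at most $(d+1)(B+1)$ calls, and it runs in polynomial time with logarithmic work space.

By Theorem \ref{thm:pda}, the question reduces in logspace to whether a gate of a layered circuit of polynomial order is positive. The bits of that circuit can be recomputed when needed from the input and the stored seeds. So Lemma \ref{lem:positive} answers the question unambiguously in polynomial time and $\calo(\log^2n)$ space.

The answers to all questions about levels $j-1$ and $j$ form a table of polynomial size. The numbers $U(g)$, $L(g)$ and $S(g)$ are dyadic rationals with polynomially many bits. They are obtained from the table by a constant number of rounds of maxima, sums and products. Hence a deterministic logspace algorithm that reads the table can output them and can test \eqref{eq:good} exactly. We run this algorithm, and compute each entry of the table when it is read.
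\end{proof}

\section{Approximate Counting in Smaller Space}
\label{sec:space}

In this section $n$ is a sufficiently large power of two and $k=\lfloor\log^{1/3}n\rfloor$. In Section \ref{sec:iterate} we derive Theorem \ref{thm:space} from the following lemma, which we prove in Section \ref{sec:power}.

\begin{lemma}
\label{lem:power}
There is an algorithm that takes an $n\times n$ matrix $A$ of nonnegative dyadic rationals with $\calo(n^3)$ bits each, and a string $\rho$ of $\calo(k\log n)$ bits, and unambiguously computes a nonnegative matrix $\Pow(A,\rho)$ in $\calo(\log n)$ work space. For every $A$, with probability at least $1-1/n$ over $\rho$, every entry of $\Pow(A,\rho)$ is an $n^{-9}$-approximation of the corresponding entry of $A^k$.
\end{lemma}

\subsection{Reusing the random string}
\label{sec:iterate}

\begin{proof}[Proof of Theorem \ref{thm:space}]
By passing to the configuration graph and padding, it is enough to compute a $(1/n)$-approximation of the number of paths from a vertex $s$ to a sink $t$ in an acyclic graph on $n$ vertices. Add a loop at $t$ and let $A_0$ be the adjacency matrix. Let $r$ be least such that $k^r\ge n$. Then $r=\calo(\log n/\log\log n)$ and $k^r\le n^2$, and the number of paths is $A_0^{k^r}(s,t)$.

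Put $B=n^4$. For $\theta\in\{0,\ldots,B-1\}$ define $\rnd_\theta(z)=\fl{(1+\theta/B^2)z}$, and apply this map to matrices entrywise. Choose $\theta_1,\ldots,\theta_r$ and $\rho$ uniformly and independently, and put
\[ A_j=\rnd_{\theta_j}(A_{j-1}^k),\qquad\widehat A_0=A_0,\qquad\widehat A_j=\rnd_{\theta_j}\big(\Pow(\widehat A_{j-1},\rho)\big). \]
Rounding multiplies an entry by a factor in $[1-1/B,1+1/B]$. Since $1+k+\cdots+k^{r-1}\le n^2$, every entry of $A_j$ is a $(1/n)$-approximation of the corresponding entry of $A_0^{k^j}$. In particular the nonzero entries of $A_j$ lie in $[1/2,2^{n^3}]$. When forming $\widehat A_j$ we replace every entry outside this range by $0$, so that its entries always have $\calo(n^3)$ bits.

We show that $\widehat A_r=A_r$ with probability greater than $1/2$. Fix $z>0$ and consider the $B$ intervals
\[ (1+\theta/B^2)\,z\cdot[1-n^{-9},\,1+n^{-9}],\qquad0\le\theta<B. \]
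Their centers are $z/B^2$ apart and their lengths are less than $z/B^2$, so they are disjoint. They lie in a subinterval of $[z/2,2z]$ of length at most $2z/B$. Floating point numbers in this range are at least $z/(4B)$ apart, so at most nine of the intervals contain one. For all other $\theta$, the map $\rnd_\theta$ has the same value on all $n^{-9}$-approximations of $z$. For $z=0$ this is true for every $\theta$.

The matrix $A_{j-1}$ is independent of $\rho$ and $\theta_j$. Hence
\[ \rnd_{\theta_j}\big(\Pow(A_{j-1},\rho)\big)=A_j \]
except with probability $1/n+9n^2/B$. With probability greater than $1/2$ these equalities hold for all $j\in[r]$, and then $\widehat A_j=A_j$ for all $j$ by induction.

For fixed $\rho,\theta_1,\ldots,\theta_r$, the matrix $\widehat A_j$ is computed unambiguously from $\widehat A_{j-1}$ in $\calo(\log n)$ space. By recomputing each bit of $\widehat A_{j-1}$ when it is needed, we compute $\widehat A_r(s,t)$ unambiguously in $\calo(r\log n)$ space. The choices $\rho,\theta_1,\ldots,\theta_r$ take $\calo((k+r)\log n)$ bits. We go through all of them and find the median of the values $\widehat A_r(s,t)$ by counting. More than half of these values are $(1/n)$-approximations of the number of paths, so the median is one too. The total space is $\calo(\log^2n/\log\log n)$.
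\end{proof}

\subsection{Approximating a small power}
\label{sec:power}

Fix a column $t$ and write $Z_i(u)=A^i(u,t)$ for $0\le i\le k$. We first find rough estimates of these numbers.

Let $G_1,\ldots,G_k:[n]\to\{0,\ldots,\log n\}$ be independent random maps. The values of each $G_i$ are pairwise independent, and $\Pr[G_i(v)\ge z]=2^{-z}$ for $z=0,\ldots,\log n$. Such maps are obtained by counting leading zeros in pairwise independent strings, and together they need $\calo(k\log n)$ random bits.

Form a graph with nodes $(i,u)$, where $0\le i\le k$ and $u\in[n]$. Whenever $i\ge1$ and $A(u,v)>0$, it has an edge from $(i,u)$ to $(i-1,v)$ with \emph{score} $\lfloor\log A(u,v)\rfloor+G_i(v)$. There is a path from $(i,u)$ to $(0,t)$ exactly when $Z_i(u)>0$. In that case let $\xi_i(u)$ be the maximum total score of such a path.

\begin{lemma}
\label{lem:rough}
If $Z_i(u)>0$, then $-5i\le\E\,\xi_i(u)-\log Z_i(u)\le i\log(1+\log n)$.
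\end{lemma}

\begin{proof}
We have $\E\,2^{G_i(v)}\le1+\log n$. Bounding the maximum over paths by the sum gives $\E\,2^{\xi_i(u)}\le(1+\log n)^iZ_i(u)$. The upper bound follows by Jensen's inequality.

For the lower bound, let $y\in\mathbb{R}^n$ be a fixed nonnegative vector with sum $a>0$, and put $Y=\max_vy_v2^{G_i(v)}$. We claim that $\Pr[Y<a/\lambda]\le4/\lambda$ for $\lambda\ge4$. Put $\tau=a/\lambda$. If some $y_v\ge\tau$, there is nothing to prove. Otherwise, every $v$ with $y_v\ge\tau/n$ satisfies $y_v2^{G_i(v)}\ge\tau$ with probability at least $y_v/(2\tau)$. These probabilities add up to at least $(a-\tau)/(2\tau)\ge\lambda/4$. The events are pairwise independent, so the claim follows from Chebyshev's inequality. Integrating,
\[ \E\log Y\ge\log a-2-\int_2^\infty4\cdot2^{-z}\,dz\ge\log a-4 . \]

Now condition on $G_1,\ldots,G_{i-1}$, which determine the numbers $\xi_{i-1}(v)$. Apply the last inequality with $y_v=2^{\lfloor\log A(u,v)\rfloor+\xi_{i-1}(v)}$ when $A(u,v)Z_{i-1}(v)>0$, and $y_v=0$ otherwise. With sums over the $v$ of the first kind, we get
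\[ \E\,\xi_i(u)\ge\E\log\sum_vA(u,v)2^{\xi_{i-1}(v)}-5\ge\log\sum_vA(u,v)2^{\E\xi_{i-1}(v)}-5 . \]
The second step uses the convexity of the logarithm of a sum of exponentials. Since $\xi_0(t)=0$, the lower bound follows by induction on $i$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:power}]
The string $\rho$ has three independent parts of $\calo(k\log n)$ bits each, one for each of the steps below. The same parts are used for all rows and columns. Each step fails with probability at most $1/(3n)$.

\medskip\noindent\emph{Rough estimates.}
The first part specifies polynomially many pairwise independent choices of $(G_1,\ldots,G_k)$. If $Z_i(u)>0$, let $\bar\xi_i(u)$ be the average of $\xi_i(u)$ over these choices, and put $\phi_i(u)=2^{\lfloor\bar\xi_i(u)\rfloor}$. Otherwise put $\phi_i(u)=0$. Each $\xi_i(u)$ varies in an interval of length at most $k\log n$. With enough choices, all averages for all $i,u,t$ are within $1$ of their expectations, except with probability $1/(3n)$. Then Lemma \ref{lem:rough} gives
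\begin{equation}
\label{eq:phi}
Z_i(u)/R\le\phi_i(u)\le R\,Z_i(u),\qquad\text{where }R=2^{\calo(k\log\log n)}.
\end{equation}

\medskip\noindent\emph{Computing the maximum scores.}
The scores are polynomially bounded integers. Let $w$ be an integer of polynomial size that exceeds all of them, and let $P$ be a large power of $n$. The second part of $\rho$ specifies independent maps $H_1,\ldots,H_k:[n]\to\{0,\ldots,P-1\}$, each with pairwise independent uniform values. In each graph of the first step, give the edge from $(i,u)$ to $(i-1,v)$ the weight
\[ kP\cdot(w-\text{score})+H_i(v). \]
All paths from $(i,u)$ to $(0,t)$ have $i$ edges, and the maps $H$ contribute less than $kP$ to the weight of any of them. So the distance between these nodes determines $\xi_i(u)$.

If the graph is not min-unique, then two different edges leaving some node $(i,u)$ begin shortest paths to a common node. Distances from layer $i-1$ do not depend on $H_i$. Hence, for fixed edges and a fixed target, such a tie has probability at most $1/P$. For large enough polynomial $P$, all our graphs are therefore min-unique except with probability $1/(3n)$. We test this by Theorem \ref{thm:ra} and output the zero matrix if the test fails. Otherwise the same theorem lets us compute every $\phi_i(u)$ unambiguously in $\calo(\log n)$ space.

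\medskip\noindent\emph{Accurate estimates.}
For $i\ge1$ and $u$ with $Z_i(u)>0$, put
\[ \pi_i(u,v)=\frac{A(u,v)\phi_{i-1}(v)}{\sum_{v'}A(u,v')\phi_{i-1}(v')} . \]
If $\pi_i(u,v)=0$, let $p_i(u,v)=0$. Otherwise let $p_i(u,v)$ be the least integer power of two that is at least $\max\{\pi_i(u,v)/4,\,1/(2n)\}$. These numbers are multiples of $1/(2n)$, and $\sum_vp_i(u,v)\le\frac12+\frac12=1$.

To estimate $Z_k(s)$, output $0$ if $\phi_k(s)=0$. Otherwise run the following walk. Start at $v_k=s$. For $i=k,\ldots,1$, move from $v_i$ to $v_{i-1}=v$ with probability $p_i(v_i,v)$, and stop with the remaining probability. Put $W=0$ if the walk stops early, and otherwise put
\[ W=\prod_{i=1}^k\frac{A(v_i,v_{i-1})}{p_i(v_i,v_{i-1})} . \]
We have $p_i(u,v)>0$ exactly when $A(u,v)Z_{i-1}(v)>0$. So the possible complete walks are exactly those that contribute to $A^k(s,t)$, and $\E W=Z_k(s)$. If \eqref{eq:phi} holds, then for every possible move
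\[ \frac{A(u,v)}{p_i(u,v)}\le\frac{4\sum_{v'}A(u,v')\phi_{i-1}(v')}{\phi_{i-1}(v)}\le4R^2\,\frac{Z_i(u)}{Z_{i-1}(v)} . \]
The product telescopes. Since $k^2\log\log n=o(\log n)$, we get
\[ 0\le W\le(4R^2)^kZ_k(s)\le n\,Z_k(s). \]

A walk uses $k\log(2n)$ random bits. The third part of $\rho$ specifies $n^{24}$ pairwise independent strings of this length, and we output the average of the resulting values of $W$. The variance of $W$ is at most $nZ_k(s)^2$. By Chebyshev's inequality, the output fails to be an $n^{-9}$-approximation with probability at most $n^{-5}$. Summed over all $n^2$ entries, this is less than $1/(3n)$.

Apart from the calls to Theorem \ref{thm:ra}, the whole computation consists of a constant number of rounds of deterministic logspace operations. It is therefore unambiguous and uses $\calo(\log n)$ work space for every $\rho$.
\end{proof}

Applying Theorems \ref{thm:main} and \ref{thm:space} to configuration graphs of size $2^{\calo(s(n))}$ extends them to larger space bounds.

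\begin{corollary}
Let $s(n)\ge\log n$ be space constructible. Every language decided with bounded error by a postselecting machine in space $s(n)$ and time $2^{\calo(s(n))}$ belongs to both $\TIUSP(2^{\calo(s(n))},s^2(n))$ and $\USPACE(s^2(n)/\log s(n))$.
\end{corollary}

\end{document}
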